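# A short proof of Lück's twisting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück proved that twisting an integral matrix over a residually finite group by an $n$-dimensional representation pulled back from $\mathbb Z^d$ multiplies its von Neumann rank by $n$. He also bounded the twisted Fuglede–Kadison determinant from both sides. We give a short, self-contained proof based on one convexity property of $\operatorname{tr}\log(1+TT^*)$. The proof compares twisted and untwisted invariants over an arbitrary group. It gives the optimal lower bound, which Lück obtained only when the map to $\mathbb Z^d$ splits.

## 1. Results

Let $G$ be a group. Write a matrix over $\mathbb CG$ as $A=\sum_g A_g\,g$ with $A_g\in M_{r,s}(\mathbb C)$, and put $\operatorname{supp}A=\{g: A_g\ne0\}$. It acts by right multiplication $\ell^2(G)^r\to\ell^2(G)^s$.

Let $\operatorname{tr}$ be the von Neumann trace, with $\operatorname{tr}1_r=r$, and let $\mu_A$ be the spectral measure of $(AA^*)^{1/2}$ with respect to $\operatorname{tr}$. The von Neumann rank and the Fuglede–Kadison determinant [L02] are given by
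$$
\operatorname{rk}A=\mu_A\big((0,\infty)\big)=r-\dim_{\mathcal N(G)}\ker A,
\qquad
\log\det A=\int_{(0,\infty)}\log\lambda\,d\mu_A(\lambda)\in[-\infty,\infty).
$$
The ordinary determinant is written $\operatorname{Det}$. Following [L18], put $\|A\|_1=rs\max_{i,j}\sum_g|(A_g)_{ij}|$.

The *twist* of $A$ by a representation $\rho\colon G\to GL_n(\mathbb C)$ is
$$A_\rho=\sum_g\big(\rho(g)\otimes A_g\big)\,g .$$
We assume $n\geq1$. In the estimates we also assume $A\neq0$, since a zero matrix has rank $0$ and determinant $1$.

**Theorem A.** *Let $G$ be any group, and let $\rho\colon G\to GL_n(\mathbb C)$ factor through a homomorphism $\phi\colon G\to\mathbb Z^d$. Let $A\in M_{r,s}(\mathbb CG)$ have support $S$ and rank $k$, and put $\theta=\min_{g\in S}|\operatorname{Det}\rho(g)|$. Then $\operatorname{rk}A_\rho=nk$, and*
$$
\theta^{k}(\det A)^n\ \le\ \det A_\rho\ \le\ \Big(\|A\|_1\max_{g\in S}\|\rho(g)\|\Big)^{nk}.
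$$

To state Lück's theorem, let $V$ be an $n$-dimensional representation of $\mathbb Z^d$ with a chosen basis, declared orthonormal. Write $l_x$ for the action of $x\in\mathbb Z^d$. Lück twists a based free $\mathbb CG$-module by tensoring it with $\phi^*V$, using the diagonal action and the product basis. Since $gb\otimes v=g\cdot(b\otimes g^{-1}v)$, this replaces a matrix $A$ by $A_\rho$, where $\rho(g)$ is the transpose of the matrix of $l_{-\phi(g)}$.

Let $\delta_j=\operatorname{Det}l_{e_j}$ for the standard basis $e_1,\dots,e_d$. Define $\epsilon\in\{\pm1\}^d$ by $\epsilon_j=1$ if and only if $|\delta_j|\ge1$. For a finite set $X\subset\mathbb Z^d$, let $M\ge1$ be the least integer with $X\subset[-M,M]^d$, and put
$$
\theta(V,X)=\min_{x\in X}|\operatorname{Det}l_x|,
\qquad
\nu(V,X)=\|l_{(M+1)\epsilon}\|^{-n}\prod_{j=1}^d|\delta_j|^{-2M\epsilon_j}.
$$

**Theorem B** (Lück's theorem [L18, Theorem 7.7], with the splitting hypothesis removed). *Let $G$ be countable and residually finite, let $\phi\colon G\to\mathbb Z^d$ be surjective, and let $V$ and $\rho$ be as above. Let $C_*$ be a bounded complex of based finitely generated free $\mathbb ZG$-modules, and let $C_*^V$ be its twist.*

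1. *For all $p$, $\ b_p^{(2)}(C^V_*)=n\,b_p^{(2)}(C_*)$.*
2. *For $A\in M_{r,s}(\mathbb ZG)$, with $k=\operatorname{rk}A$ and $X=-\phi(\operatorname{supp}A)$,*
$$
\nu(V,X)^k\le\theta(V,X)^k\le\det A_\rho\le\Big(\|A\|_1\max_{x\in X}\|l_x\|\Big)^{nk}.
$$
3. *$C_*^V$ is of determinant class. It is $\det$-$L^2$-acyclic (that is, $L^2$-acyclic and of determinant class) if $C_*$ is.*

Part (2) corrects two signs and one exponent in the statement in [L18]. Section 7 shows that these corrections are necessary and that $\theta(V,X)$ is the best possible constant.

### Previous work

Lück's proof has three stages.

- He treats $G=\mathbb Z^d$ using Ore localisation, Dieudonné determinants, Mahler measures and the Boyd–Lawton limit formula.
- He treats finite $\ker\phi$ by restricting to a free abelian subgroup of finite index and tracking supports. This is where $\theta$ is weakened to $\nu$ if $\phi$ does not split.
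- He deduces the general case from an approximation theorem.

Independently, Liu [Li, Theorem 5.1] proved that the regular determinant of a square matrix twisted by $t^{\phi}$ is multiplicatively convex in $t$, for residually finite groups. His proof also uses Mahler measures and approximation by virtually abelian quotients. Duan [Du] extended this to several variables. The regular determinant vanishes on non-injective matrices, which Theorem B allows.

The rank formula is known for all finite-dimensional representations of locally indicable groups, by Kielak and Sun [KS], and of sofic groups, by Boschheidgen and Jaikin-Zapirain [BJ]. The latter result contains part (1), and rests on sofic Lück approximation over $\mathbb C$. I know of no earlier proof of the whole theorem other than Lück's.

### What is new

The proof below uses none of this machinery. It needs the spectral theorem, the basic properties of the trace and of von Neumann dimension, and linear algebra. Residual finiteness is used only for the classical untwisted bound $\det A\ge1$, which we also prove.

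To my knowledge, three statements are also new:

- the inequality $\det A_\rho\ge\theta^k(\det A)^n$ for arbitrary groups and complex matrices;
- the constant $\theta(V,X)$ in Theorem B without a splitting of $\phi$;
- the convexity of Liu and Duan for arbitrary groups and rectangular matrices (Corollary C).

Several ideas are borrowed. The computation in Lemma 1 is the one behind Brown's subharmonicity theorem [Br]. Turning subharmonicity and a symmetry into convexity is the mechanism of Hadamard's three-circles theorem. Deninger [De] combines subharmonicity and rotation invariance to compute determinants in crossed products. The use of convexity for twisted determinants is due to Liu. Lemma 4 is the integrality argument of [L94]. The new step is to apply convexity to the regularised determinant, jointly in the twist and the regularising parameter, so that it controls rank and determinant together.

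## 2. The regularised determinant

For a matrix $T$ over $\mathbb CG$ put
$$
L(T)=\tfrac12\operatorname{tr}\log(1+TT^*)=\tfrac12\int\log(1+\lambda^2)\,d\mu_T(\lambda).
$$
We record four elementary properties.

**(L1)** $L$ is additive on block sums. It is unchanged when $T$ is multiplied on either side by a unitary matrix over $\mathbb C$.

**(L2)** $L(T_\omega)=L(T)$ for every unitary character $\omega\colon G\to S^1$.

Indeed, $T\mapsto T_\omega$ preserves products, adjoints and traces. So $TT^*$ and $T_\omega T_\omega^*$ have the same moments, and hence the same spectral measure.

**(L3)** As $t\to\infty$,
$$
\frac{L(tT)}{\log t}\to\operatorname{rk}T,
\qquad
L(tT)-\operatorname{rk}T\cdot\log t\to\log\det T .
$$

The first limit follows from dominated convergence. The second follows from monotone convergence, because the expression equals $\frac12\int_{(0,\infty)}\log(t^{-2}+\lambda^2)\,d\mu_T$.

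**(L4)** Let $T_i$ be matrices of the same size as $T$, possibly over other groups. Suppose their norms are uniformly bounded and $\operatorname{tr}\big((T_iT_i^*)^m\big)\to\operatorname{tr}\big((TT^*)^m\big)$ for every $m$. Then
$$L(tT_i)\to L(tT)\quad\text{for all }t>0,\qquad \operatorname{rk}T\le\liminf_i\operatorname{rk}T_i .$$

Indeed, $\mu_{T_i}\to\mu_T$ weakly by the Weierstrass approximation theorem, and $(0,\infty)$ is open. The hypotheses hold in particular when $T_i\to T$ in norm.

## 3. Convexity

**Lemma 1.** *Let $T(z)=\sum_gT_g(z)\,g$ be a finite sum whose coefficients are entire matrix-valued functions. Suppose that $f(z)=L(T(z))$ depends only on $\operatorname{Re}z$. Then $f$ is convex on $\mathbb R$. If moreover $T(x)$ is bounded for $x\ge0$, then $f$ is non-increasing on $\mathbb R$.*

*Proof.* Put $P=1+TT^*$ and $Q=1+T^*T$, so that $1-T^*P^{-1}T=Q^{-1}$. We have $d\operatorname{tr}\log P=\operatorname{tr}(P^{-1}dP)$. To see this, choose locally a constant $c>\|P\|$, differentiate the series $\log P=\log c-\sum_{m\ge1}(1-P/c)^m/m$ termwise, and use the trace property.

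Write $T'=dT/dz$. Since $T$ is holomorphic, $\partial P=T'T^*$ and $\bar\partial P=TT'^*$. Hence
$$
\begin{aligned}
2\,\bar\partial\partial f
&=\bar\partial\operatorname{tr}(P^{-1}T'T^*)\\
&=\operatorname{tr}(P^{-1}T'T'^*)-\operatorname{tr}(P^{-1}TT'^*P^{-1}T'T^*)\\
&=\operatorname{tr}\big(P^{-1}T'(1-T^*P^{-1}T)T'^*\big)\\
&=\operatorname{tr}(YY^*)\ \ge\ 0,\qquad\text{where }Y=P^{-1/2}T'Q^{-1/2}.
\end{aligned}
$$
As $f$ depends only on $x=\operatorname{Re}z$, this says $f''(x)\ge0$. Finally, a convex function on $\mathbb R$ that is bounded above on $[0,\infty)$ is non-increasing. ∎

We apply Lemma 1 twice.

**Lemma 2.** *For matrices over $\mathbb CG$,*
$$L\begin{pmatrix}B&C\\0&D\end{pmatrix}\ge L(B)+L(D).$$
*The same inequality holds for $\operatorname{rk}$.*

*Proof.* Let $T(z)=\begin{pmatrix}B&e^{-z}C\\0&D\end{pmatrix}$. Then
$$T(x+iy)=\operatorname{diag}(e^{-iy},1)\,T(x)\operatorname{diag}(e^{iy},1).$$
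By (L1), Lemma 1 applies. With (L4) it gives $L(T(0))\ge\lim_{x\to\infty}L(T(x))=L(B)+L(D)$. For ranks, scale the matrix by $t$ and use (L3). ∎

Fix $A$ with support $S$. Call $w\colon G\to\mathbb R$ *affine* if $w=c+\psi$ with $c\in\mathbb R$ and $\psi\in\operatorname{Hom}(G,\mathbb R)$. On the vector space of affine functions define
$$F(w)=L\Big(\sum_{g\in S}e^{w(g)}A_g\,g\Big).$$

**Lemma 3.** *$F$ is convex. Moreover, $F(w_1)\le F(w_0)$ whenever $w_1\le w_0$ on $S$.*

*Proof.* Given affine $w_0$ and $w_1$, write $u=w_1-w_0=c+\psi$ and
$$T(z)=\sum_{g\in S}e^{w_0(g)+zu(g)}A_g\,g .$$
Then $T(x+iy)=e^{icy}\,T(x)_\omega$ for the unitary character $\omega=e^{iy\psi}$. By (L1) and (L2), Lemma 1 applies, so $x\mapsto F(w_0+xu)$ is convex. If $u\le0$ on $S$, then $T(x)$ is bounded for $x\ge0$, so this function is non-increasing. ∎

## 4. Proof of Theorem A

**Step 1: characters.** Let $\chi\colon G\to\mathbb C^\times$ be a character and let $t>0$. Applying (L2) to $\chi/|\chi|$ gives
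$$L(tA_\chi)=F(\log t+\log|\chi|).\tag{1}$$
Let $a$ and $b$ be the minimum and maximum of $|\chi|$ on $S$. By Lemma 3,
$$L(atA)\le L(tA_\chi)\le L(btA).$$
Dividing by $\log t$ and using (L3), we get $\operatorname{rk}A_\chi=k$.

**Step 2: the main inequality.** The matrices $\rho(g)$ commute, so a unitary change of basis makes them all upper triangular. By (L1) this does not change $L(tA_\rho)$. Let $\chi_1,\dots,\chi_n$ be the diagonal characters. Then $A_\rho$ is block triangular with diagonal blocks $A_{\chi_j}$. Using Lemma 2, then (1), then the convexity and the monotonicity of $F$, we obtain
$$
\begin{aligned}
L(tA_\rho)&\ge\sum_{j=1}^nL(tA_{\chi_j})=\sum_{j=1}^nF(\log t+\log|\chi_j|)\\
&\ge n\,F\big(\log t+\tfrac1n\log|\operatorname{Det}\rho|\big)\\
&\ge n\,L(\theta^{1/n}tA).
\end{aligned}\tag{2}
$$
In particular, (L3) gives $\operatorname{rk}A_\rho\ge nk$.

**Step 3: the rank.** For a finite-dimensional representation $U$ of $\mathbb Z^d$, let $A_U$ be the twist of $A$ by the matrices of $\phi^*U$ in some basis. Put
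$$e(U)=\operatorname{rk}A_U-k\dim U.$$
This does not depend on the basis, because multiplication by invertible matrices preserves von Neumann rank. The function $e$ is additive on direct sums, is zero on characters by Step 1, and is non-negative by Step 2. For a subrepresentation $K\subset U$, Lemma 2 therefore gives
$$e(U)\ge e(K)+e(U/K)\ge e(U/K).\tag{3}$$

Let $E=\mathbb C^n$ be a representation of $\mathbb Z^d$ that pulls back to $\rho$. Let $p_j$ be the characteristic polynomial of the action of $e_j$ on $E$, and put
$$W=\mathbb C[z_1,\dots,z_d]\big/\big(p_1(z_1),\dots,p_d(z_d)\big).$$
Since $p_j(0)\neq0$, letting $e_j$ act by $z_j$ makes $W$ a representation of $\mathbb Z^d$. By the Cayley–Hamilton theorem, $E$ is a module over the ring $W$. It has $n$ generators, so it is a quotient of $W^n$. Thus $0\le e(E)\le n\,e(W)$ by (3).

In the monomial basis $W=(\mathbb C^n)^{\otimes d}$, and $z_j$ acts on the $j$-th factor by the companion matrix of $p_j$. Approximate each $p_j$ by monic polynomials of degree $n$ with distinct non-zero roots. Their companion matrices are diagonalisable, so $W$ is a limit of representations isomorphic to sums of characters. These have $e=0$, and (L4) gives $e(W)\le0$. Hence $e(E)=0$, that is, $\operatorname{rk}A_\rho=nk$.

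**Step 4: the determinant.** Subtract $nk\log t$ from both ends of (2) and let $t\to\infty$. By Step 3 and (L3),
$$\log\det A_\rho\ge n\log\det A+k\log\theta .$$
For the upper bound, the definition of $\det$ gives $\det A_\rho\le\|A_\rho\|^{\operatorname{rk}A_\rho}=\|A_\rho\|^{nk}$, and
$$\|A_\rho\|\le\sum_{g\in S}\|\rho(g)\|\,\|A_g\|\le\|A\|_1\max_{g\in S}\|\rho(g)\|.$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 4.** *If $G$ is countable and residually finite and $A\in M_{r,s}(\mathbb ZG)$, then $\det A\ge1$.*

*Proof.* Suppose first that $G$ is finite, of order $q$. Then $A$ acts as an ordinary integer matrix $B$ of rank $q\operatorname{rk}A$. The product of the non-zero eigenvalues of $BB^*$ is positive. Up to sign it is a coefficient of the characteristic polynomial, so it is an integer and hence at least $1$. Therefore
$$L(tA)=\frac1{2q}\log\operatorname{Det}(1+t^2BB^*)\ge\operatorname{rk}A\cdot\log t .$$

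In general, choose nested normal subgroups $N_i$ of finite index with trivial intersection. Let $A^{(i)}$ be the image of $A$ over $\mathbb Z[G/N_i]$. Then $\|A^{(i)}\|\le\|A\|_1$. For fixed $m$ and large $i$, the finite support of $(AA^*)^m$ meets $N_i$ at most in the identity, so the $m$-th moments of $A^{(i)}A^{(i)*}$ and $AA^*$ agree. By (L4), for $t\ge1$,
$$L(tA)=\lim_iL(tA^{(i)})\ge\liminf_i\operatorname{rk}A^{(i)}\cdot\log t\ge\operatorname{rk}A\cdot\log t .$$
Now (L3) gives $\log\det A\ge0$. ∎

*Proof of Theorem B.* (1) Let $c_p$ be the matrix of the $p$-th differential and $r_p$ the rank of the free module $C_p$. Then $b_p^{(2)}(C_*)=r_p-\operatorname{rk}c_p-\operatorname{rk}c_{p+1}$. By Theorem A, twisting multiplies each term by $n$.

(2) Transposition preserves norms and determinants. So the last two inequalities follow from Theorem A and Lemma 4.

For the first, put $\Delta=\prod_j|\delta_j|^{\epsilon_j}=|\operatorname{Det}l_\epsilon|\ge1$. For $x\in X$ we have $|\operatorname{Det}l_x|=\prod_j|\delta_j|^{x_j}\ge\Delta^{-M}$. Also $\|l_{(M+1)\epsilon}\|^n\ge\Delta^{M+1}\ge1$. Hence
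$$\nu(V,X)\le\Delta^{-2M}\le\Delta^{-M}\le\theta(V,X).$$

(3) By (2), every twisted differential has positive determinant, which is what determinant class means. By (1), twisting preserves $L^2$-acyclicity. ∎

## 6. A by-product

**Corollary C.** *Let $G$ be any group, and let $A\in M_{r,s}(\mathbb CG)$ have support $S$ and rank $k$. For $\psi\in\operatorname{Hom}(G,\mathbb R)$ put $R(\psi)=\log\det A_{e^\psi}$. Then either $R\equiv-\infty$, or $R$ is finite and convex and satisfies*
$$|R(\psi)-R(\psi')|\le k\max_{g\in S}|\psi(g)-\psi'(g)|.$$

*Proof.* Step 1 holds for every character, so by (L3)
$$R(\psi)=\lim_{t\to\infty}\big(F(\log t+\psi)-k\log t\big).$$
Convexity passes to this limit. With $c=\max_S(\psi-\psi')$, Lemma 3 gives $F(\log t+\psi)\le F(\log t+c+\psi')$. Hence $R(\psi)\le R(\psi')+kc$. Exchanging $\psi$ and $\psi'$ finishes the proof. ∎

The $L^2$-torsion twisted by $t^{\psi}$ is an alternating sum of such functions, evaluated at $\pm(\log t)\psi$ according to the convention. So for any group $G$ and any finite free $G$-CW-complex of determinant class, it is well defined and jointly continuous in $(\psi,t)$. Problems 10.1 and 10.3 of [L18] ask when this continuity holds.

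## 7. Comparison with the statement in [L18]

Theorem B(2) differs from the wording of [L18, Theorem 7.7] in three places. In each, the wording fails for a $1\times1$ matrix over $G=\mathbb Z=\langle z\rangle$ with $\phi=\mathrm{id}$.

**(a) The exponent in the upper bound** is given there as $k$ rather than $nk$. For $A=(2)$ and the trivial two-dimensional representation, the twisted determinant is $4$, while that bound is $2$.

**(b) The set $X$** is given there as $\phi(\operatorname{supp}A)$. Take $V=\mathbb C$ with $l_1=2$, and $A=(z)$. The diagonal twist of $A$ is $(z/2)$, which has determinant $1/2$, while $\theta(V,\{1\})=2$.

This is a matter of convention. The introduction and Example 1.5 of [L18] twist by $\rho(g)=l_{\phi(g)}$ instead. With that convention, the proof in Section 5 gives Theorem B with $X=\phi(\operatorname{supp}A)$.

**(c) The constant $\nu$** is defined there with $l_{-(M+1)\epsilon}$ in place of $l_{(M+1)\epsilon}$. For the representation in (b), this gives $\nu=1$ for both $A=(z)$ and $A=(z^{-1})$. In either convention, one of these has twisted determinant $1/2$. Our sign agrees with the value of $\nu$ that Lück computes in the proof of his Theorem 8.3(1).

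Finally, no valid choice of the constant $\nu$ could give a stronger result than Theorem B. Given $V$ and a non-empty finite set $X$, choose a finite set $S\subset G$ with $-\phi(S)=X$, and choose $g\in S$ minimising $|\operatorname{Det}\rho(g)|$. The matrix
$$A=\begin{pmatrix}g&\sum_{h\in S}h\\0&g\end{pmatrix}$$
has support $S$ and rank $2$. The determinant of a block triangular matrix with invertible diagonal blocks is the product of their determinants [L02, Theorem 3.14(2)]. Hence $\det A_\rho=|\operatorname{Det}\rho(g)|^2=\theta(V,X)^2$. So $\theta(V,X)$ is the largest constant depending only on $V$ and $X$ for which the lower bound holds.
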